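\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Aff{{\bf A}}
\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\PP{{\bf P}}
\def\TT{{\bf T}}
\def\HH{{\bf H}}
\def\dd{{\rm d}}
\def\ee{{\rm e}}
\def\Fock{{\rm Fock}}
\def\Osc{{\rm Osc}}
\def\ch{\Omega^{ch}}
\def\msv{{\cal MSV}}
\def\cF{{\cal F}}
\def\cC{{\cal C}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\cV{{\cal V}}
\def\pf{\noindent{\em Proof.} }
\def\qed{\hfill$\Box$\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lem}[prop]{Lemma}

\title{Vertex Algebras of Singular Complete Intersections in Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borisov identified the cohomology of the chiral de Rham complex of a
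Calabi-Yau hypersurface in a smooth toric variety with the BRST cohomology
of a lattice vertex algebra. He expected the same for singular toric
varieties and for complete intersections. We settle both questions.
For every complete intersection $X$ in a complete Gorenstein toric variety
that is transversal to the orbits, the BRST cohomology is the
hypercohomology of a sheaf of differential graded vertex algebras built
from the toroidal structure of $X$. If $X$ is smooth, transversal or not,
it is the cohomology of the usual chiral de Rham complex.
Hypercohomology cannot be avoided: the formula proposed by Borisov, which
uses his sheaf $\msv(X)$, holds as an isomorphism of conformal vertex
algebras if and only if $X$ is smooth. For a nodal threefold even the
graded dimensions can differ.
\end{abstract}

\section{Introduction}
Malikov, Schechtman and Vaintrob \cite{MSV} attached to every smooth variety
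$X$ a sheaf of vertex algebras $\ch_X$, the chiral de Rham complex.
Borisov \cite{B} related it to the mirror construction of Batyrev
\cite{Bat}. His main result, \cite[Theorem 8.3]{B}, concerns a generic
Calabi-Yau hypersurface $X$ in a {\it smooth} toric nef-Fano variety with fan
$\Sigma$. It identifies $H^*(X,\ch_X)$ with the cohomology of an explicit
vertex algebra $\Fock^\Sigma_{M\oplus N}$ with respect to a differential
$D_{f,g}$, in which the equations $f$ and $g$ of $X$ and of its mirror enter
symmetrically.

Smoothness is a serious restriction, since the toric varieties of Batyrev's
construction are usually singular. Borisov defined a sheaf $\msv(X)$ on a
hypersurface in any Gorenstein toric Fano variety, and suggested in
\cite[Section 10]{B} that his theorem holds for this sheaf. He also
conjectured a version for complete intersections,
\cite[Conjecture 10.5]{B}. The singular case is listed as an open problem in
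\cite[Section 6]{Bintro}. Borisov and Libgober \cite{BL} used a spectral
sequence that connects the two sides to compare their Euler characteristics,
which is enough for elliptic genera. Later work calculated the chiral rings
on the lattice side \cite{BM,Bchiral}, and treated Landau-Ginzburg phases
\cite{GM} and $(0,2)$ deformations \cite{BK} of smooth hypersurfaces in
projective spaces.

Our aim is to find what the BRST cohomology calculates when nothing is
assumed to be smooth. On every variety $X$ with a Gorenstein toroidal
structure we construct a sheaf of vertex algebras $\cF_X$ with a differential
$D_g$. It is defined without any ambient space, and for generic $g$ it is a
resolution of $\ch_X$ over the smooth locus. Now let $X$ be a complete
intersection of Cartier divisors in a complete Gorenstein toric variety,
transversal to the orbits. Theorem \ref{main} gives an isomorphism of
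conformal vertex algebras
$$H(\Fock^\Sigma_{M\oplus N},D_{f,g})\cong \HH^*(X,\cF_X),$$
which respects the topological structures in the Calabi-Yau case. If $X$ is
smooth, the left side is $H^*(X,\ch_X)$ even without transversality
(Theorem \ref{smooth}). This proves the conjecture on complete intersections,
and covers the smooth models of all the toric mirror threefolds of
\cite{Bat,BB}.

The sheaf $\msv(X)$ turns out to be the cohomology sheaf of $\cF_X$, and
passing to it loses information. Theorem \ref{sharp} says that, for
transversal $X$ and generic $g$, the conformal vertex algebra
$H^*(X,\msv(X))$ is isomorphic to the BRST cohomology {\it if and only if
$X$ is smooth}. So the suggestion of \cite{B} fails for every such singular
$X$. The graded dimensions still agree for orbifolds, but they differ for an
intersection of a quadric and a quartic with four nodes.

Several ideas are taken from \cite{B}: the local model of $\cF_X$, the use of
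the equations of $X$ as coordinates, and the homotopy that allows one to pass
to the whole lattice. The main new step is to show that the local model
itself, before taking cohomology, can be localized in the \'etale topology and
does not depend on toroidal coordinates. Other extensions of the chiral de
Rham complex exist for orbifolds \cite{FS}, for local complete intersections
\cite{MS} and for simple normal crossing pairs \cite{Bou}. We do not use them.

Section 2 develops the localization, and Section 3 constructs $\cF_X$.
Section 4 is a local BRST calculation, which is applied to toric varieties in
Section 5. Section 6 compares $\cF_X$ with $\msv(X)$, and Section 7 lists what
remains open. Our conventions on vertex algebras are those of \cite{Kac}.
Statements of \cite{B} are numbered as in its arXiv version.

\section{Localization of lattice vertex algebras}
In this section we fix notations and spread a lattice vertex algebra over any
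affine variety that is \'etale over an affine toric one. We work over $\CC$,
and sheaves are taken in the Zariski topology. A rational cone is identified
with its set of lattice points.

Let $M$ and $N$ be dual lattices. As in \cite[Section 6]{B}, the vertex algebra
$\Fock_{M\oplus N}$ has bosonic fields $m\cdot B$, $n\cdot A$ and fermionic
fields $m\cdot\Phi$, $n\cdot\Psi$. The field $\Phi$ has weight $0$ and the
others have weight $1$. Modes are indexed by $a(z)=\sum a[k]z^{-k-{\rm wt}\,a}
=\sum a_{(k)}z^{-k-1}$. We have
$\Fock_{M\oplus N}=\bigoplus_{m,n}\Osc\,|m,n\rangle$, where $\Osc$ is the free
supercommutative algebra on $A[-k]$, $B[-k]$, $\Psi[-k]$ and $\Phi[1-k]$,
$k\geq1$. The sum over all $m$ for a fixed $n$ is called the {\it sector} $n$.
For $u,u'\in\Osc$ the definition of vertex operators gives
\begin{multline}\label{ope}
Y(u|m,n\rangle,z)\,u'|m',n'\rangle\\
=(-1)^{m\cdot n'}z^{m\cdot n'+m'\cdot n}
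\sum_{l\geq-l_0}z^lP_l(m,m')\,|m+m',n+n'\rangle .
\end{multline}
Here, for fixed $u,u',n,n'$, the number $l_0$ is a constant and each $P_l$ is
a polynomial with coefficients in $\Osc$.

We write $x^m=|m,0\rangle$ and $\delta_n=|0,n\rangle$, and denote the
translation operator by $\partial$. Put $G=B\cdot\Psi$,
$\dd=(A\cdot\Phi)_{(0)}$ and $L=\dd G$. Then $L$ is a Virasoro element,
$|m,n\rangle$ has weight $m\cdot n$, and
$$\dd\Psi=A,\qquad\dd\delta_n=0,\qquad
\partial\delta_n=n\cdot A[-1]\delta_n.$$
The odd derivations
$$D_n=(G_{(0)}\delta_n)_{(0)}=\oint(n\cdot\Psi)(z)\,\ee^{\int n\cdot A(z)}dz$$
anticommute with each other and with $\dd$. The derivation $D_n$ kills $G$ and
all $x^m$ with $m\cdot n\geq0$.

We will use the following facts from \cite[Sections 3 and 4]{MSV}. For a smooth
variety $U$, the algebra $\ch(U)$ contains functions, one-forms, and a
contraction $\iota(v)$ for every vector field $v$. These, the elements $G$ and
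$L$, and the differential $\dd$ are independent of coordinates. If $U$ is
affine and has \'etale coordinates, then $\ch(U)$ is generated by functions,
contractions and their images under $\dd$. A volume form $\Omega$ determines an
element $Q_\Omega$ with
\begin{equation}\label{qrule}
(Q_\Omega)_{(0)}=\dd,\qquad Q_{u\Omega}=Q_\Omega-\partial(\dd u/u),
\end{equation}
and $Q_\Omega$, $G$, $J=(Q_\Omega)_{(1)}G$, $L$ form a topological structure.

Let $\TT={\rm Spec}\,\CC[M]$ and let $\theta_n$ be the invariant vector field
on it given by $n$. By \cite[Theorem 6.6 and Proposition 7.1]{B},
$\Fock_{M\oplus0}=\ch(\TT)$. Here $m\cdot\Phi=\dd x^m/x^m$,
$m\cdot B=\partial x^m/x^m$ and $n\cdot\Psi=\iota(\theta_n)$, and $A\cdot\Phi$
is $Q_\Omega$ for an invariant form $\Omega$.

Now let $C^*\subset N$ be a cone that contains no line, and let $C$ be its
dual. Put $R=\CC[C]$ and $\Aff_C={\rm Spec}\,R$. We make $\Fock_{M\oplus C^*}$
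an $R$-module in the ordinary sense by
\begin{equation}\label{star}
x^\mu*u|m,n\rangle=
\begin{cases}u|m+\mu,n\rangle&\text{if }\mu\cdot n=0,\\
0&\text{if }\mu\cdot n>0.\end{cases}
\end{equation}

\begin{dfn}{\rm
A $\CC$-multilinear map of $R$-modules is called {\it differential} if its
restriction to any finitely generated submodules is a differential operator of
bounded order in each argument.
}\end{dfn}

Such a restriction is the same as an $R$-linear map from a tensor product of
modules of principal parts, see \cite[\S16.8]{EGA}. These modules are finitely
generated and commute with \'etale base change. Hence compositions of
differential maps are differential, and for an \'etale $R$-algebra $R'$ a
differential map has a unique differential extension to the modules
$R'\otimes_R-$. By uniqueness, identities among differential maps hold for
their extensions.

\begin{lem}\label{diff}{\rm
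The products $a_{(k)}b$ on $\Fock_{M\oplus C^*}$ are differential. On any pair
of finitely generated submodules they vanish for all large $k$.
}\end{lem}

\pf It suffices to take the submodules generated by $u|m_0,n\rangle$ and
$u'|m_0',n'\rangle$. Then $m\in m_0+C$ and $m'\in m_0'+C$ in (\ref{ope}), so
the exponent $m\cdot n'+m'\cdot n$ is bounded below. This proves the second
claim, and shows that only finitely many $P_l$ contribute to
$\Pi(a,b)=a_{(k)}b$.

For $\mu\in C$ put
$({\rm ad}_\mu\Pi)(a,b)=\Pi(x^\mu*a,b)-x^\mu*\Pi(a,b)$. These operations
commute and $C$ is finitely generated, so we need only show that a power of
each of them kills $\Pi$. If $\mu\cdot n=\mu\cdot n'=0$, then ${\rm ad}_\mu$
replaces each $P_l$ by a finite difference, which lowers its degree. Otherwise
$x^\mu$ acts by zero on the sector $n+n'$, and
$({\rm ad}_\mu^i\Pi)(a,b)=\Pi(x^{i\mu}*a,b)$. This is zero if $\mu\cdot n>0$.
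If $\mu\cdot n'>0$, it is zero for large $i$, because the exponent in
(\ref{ope}) has increased by $i\mu\cdot n'$. The second argument is treated in
the same way. \qed

\begin{dfn}{\rm
For an affine variety $V$ and an \'etale map $\alpha:V\to\Aff_C$ put
$$\cF_\alpha(V)=\cO(V)\otimes_R\Fock_{M\oplus C^*},$$
and give it the differential extensions of the products.
}\end{dfn}

By Lemma \ref{diff}, on finitely generated submodules the vacuum and Borcherds
identities are finite identities among differential maps. So $\cF_\alpha(V)$ is
a vertex algebra, and in the same way $L_{(0)}=\partial$ on it. Thus
$\cF_\alpha$ is a sheaf of vertex algebras on $V$, which is quasi-coherent as a
sheaf of modules. Localization to the open subset of $\Aff_C$ given by a face
$C_1^*$ of $C^*$ kills the sectors outside $C_1^*$ and leaves the others
unchanged. So $C^*$ may be replaced by $C_1^*$ when $\alpha$ maps $V$ into that
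subset.

The operators $D_n$ are not linear for (\ref{star}). The next lemma lets us
calculate their cohomology nevertheless.

\begin{lem}\label{change}{\rm
Let $\tilde R\to R$ be a surjection of finitely generated algebras and let
$\cM$ be an $R$-module. Suppose that $\tilde R$ has a second action $\circ$ on
$\cM$, which commutes with the first and differs from it by locally nilpotent
operators. Then the same maps are differential for both actions. For an \'etale
$R$-algebra $R'$ there is an \'etale $\tilde R$-algebra $\tilde R'$ with
$R'=\tilde R'\otimes_{\tilde R}R$, and an identification
$$R'\otimes_R\cM=\tilde R'\otimes_{\tilde R,\circ}\cM$$
compatible with differential extensions. In particular, for a $\circ$-linear
differential on $\cM$ the cohomology of its extension is
$\tilde R'\otimes_{\tilde R,\circ}H(\cM)$.
}\end{lem}

\pf \'Etale algebras lift along surjections \cite[Tag 04D1]{Stacks}. Every
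element of $\cM$ is killed by a power of the ideal of the diagonal in
$\tilde R\otimes\tilde R$. Hence the identity of $\cM$ is differential from
either action to the other, and its two extensions are mutually inverse. The
last claim holds because $\tilde R'$ is flat over $\tilde R$. \qed

We will always take for $\circ$ the action of zero modes. For $\mu\in C$ the
operators $x^\mu[0]$ commute with each other, with (\ref{star}) and with all
$D_n$, $n\in C^*$. The difference between $x^\mu[0]$ and $x^\mu*$ lowers the
degree in the variables $A[-k]$, so it is locally nilpotent. Thus the lemma
applies to the polynomial ring on a set of generators of $C$. It also applies
to a Laurent variable $x^\mu$ with $\pm\mu\in C$, since $x^\mu[0]$ is then
invertible.

\section{Chiral de Rham complex of a toroidal variety}
We now show that the sheaves $\cF_\alpha$ can be glued. From here on the cones
$C^*$ are Gorenstein. This means that an integral linear function $q$ equals
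$1$ on the generators of their rays.

\begin{dfn}{\rm
A {\it toroidal variety} is a variety $X$ of pure dimension with an open subset
$X^\circ$, such that $X$ is covered by charts. A {\it chart} is an affine open
subset $V$ with an \'etale map $\alpha:V\to\Aff_C$ such that
$V^\circ=V\cap X^\circ$ is the preimage of $\TT$.
}\end{dfn}

Let $\alpha$ and $\beta$ be two charts near a point $y$. After passing to
faces, both send $y$ to the closed orbit. Then $C/(C\cap-C)$ is the monoid of
germs at $y$ of effective Cartier divisors supported on $X\setminus X^\circ$,
see \cite[Chapter II, \S1]{KKMS}. So the cone $C^*=C^*_y$ depends only on $y$.
Moreover, we may identify the lattices of the two charts so that, near $y$,
\begin{equation}\label{units}
\beta^*x^m=u_m\,\alpha^*x^m\quad\text{with invertible functions }u_m.
\end{equation}

Fix a chart $\alpha$. The algebra $\cV=\ch(V^\circ)$ is obtained in
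\cite[3.1--3.5]{MSV} by extending scalars over the zero modes of the
coordinates, with products given by Taylor's formula. These products are
differential, so by Lemma \ref{change} the sector $0$ of $\cF_\alpha(V)$ is
$\cV$. We will characterize the other sectors as $\cV$-modules. For a fixed
$n\in C^*$ let $I_j\subset\cO(V^\circ)$ be the $\cO(V)$-module generated by the
$x^m$ with $m\cdot n\geq j$.

\begin{prop}\label{univ}{\rm
Consider the following conditions on a vector $\delta$ in a $\cV$-module $\cM$:

(a) $h(z)\delta\in z^j\cM[[z]]$ for all $j$ and all $h\in I_j$;

(b) $A(z)\delta$, $\Phi(z)\delta$ and $\Psi(z)\delta$ contain no negative powers
of $z$.

\noindent
The vector $\delta_n$ satisfies them and generates the sector $n$ of
$\cF_\alpha(V)$. For any $\delta$ that satisfies them there is a $\cV$-module
map from this sector to $\cM$ that sends $\delta_n$ to $\delta$.
}\end{prop}

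\pf Condition (b) for $\delta_n$ is clear. On the span of the $x^m$ with
$m\cdot n\geq j$, the differential map $h\mapsto h[-l]\delta_n$ is zero for
$l<j$. For $l=j$ it is $R$-linear. It sends $x^m$ to $(-1)^j|m,n\rangle$ if
$m\cdot n=j$, and to zero if $m\cdot n>j$. Extending scalars, we obtain (a). By
flatness we also see that for $\delta=\delta_n$ the map
$$\rho_\delta:\Osc\otimes\bigoplus_jI_j/I_{j+1}\to\cM,\qquad
u\otimes h\mapsto u\,h[-j]\delta\quad(h\in I_j)$$
is a bijection onto the sector $n$.

We claim that the image of $\rho_\delta$ is a submodule whenever $\delta$
satisfies (a) and (b). This implies the proposition, because the claim for the
vector $(\delta_n,\delta)$ says that the graph of
$\rho_\delta\rho_{\delta_n}^{-1}$ is a submodule.

The algebra $\cV$ is generated by functions and by $A$, $B$, $\Phi$, $\Psi$.
Modes of functions commute with each other and with $B$, $\Phi$, $\Psi$, and
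the commutator of $n'\cdot A[k]$ with $h[l]$ is $(\theta_{n'}h)[k+l]$. So we can
move any mode of a generator through $u$, and it is enough to apply it to
$\xi=h[-j]\delta$ with $h\in I_j$.

The vector fields $\theta_{n'}$ preserve $I_j$. Hence $A[k]\xi=0$ for $k>0$,
and $A[0]\xi$ is in the image. The modes of $\Phi$ and $\Psi$ that are not in
$\Osc$ kill $\xi$. The vectors satisfying (a) form a subspace that is stable
under the modes of functions. On it $z^{-m\cdot n}x^m(z)$ is an invertible power
series. Taking its logarithmic derivative, we get $B[0]\xi=n\xi$ and
$B[k]\xi=0$ for $k>0$.

It remains to treat $h'[-l]\xi$ for $h'\in I_{j'}$, and we use induction on
$l-j'$. This vector is zero for $l<j'$ and equals $(hh')[-j-j']\delta$ for
$l=j'$. In dual bases of $N$ and $M$ we have
$\partial h'=\sum_i(\theta_ih')B^i$, which gives
$$(l-j')\,h'[-l]\xi=(\theta_nh'-j'h')[-l]\xi
+\sum_i\sum_{k\geq1}B^i[-k]\,(\theta_ih')[k-l]\xi.$$
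The derivation $\theta_n$ maps $R$ into $I_1$. Since $\alpha$ is \'etale, it
maps $\cO(V)$ into $I_1$ as well. Therefore $\theta_nh'-j'h'\in I_{j'+1}$, and
for $l>j'$ the induction hypothesis applies to every term on the right. \qed

\begin{theo}\label{glue}{\rm
Let $\alpha,\beta:V\to\Aff_C$ be charts related by (\ref{units}). There is a
unique isomorphism of vertex algebras $\cF_\beta(V)\to\cF_\alpha(V)$ that is the
identity on $\ch(V^\circ)$ and sends every $\delta_n$ to $\delta_n$.
}\end{theo}

\pf We first check that $\delta_n\in\cF_\alpha(V)$ satisfies (a) and (b) for the
chart $\beta$, whose fields we mark with a tilde. The modules $I_j$ are the same
for both charts. By (\ref{units}), the forms $\tilde\Phi$ are $\cO(V)$-linear
combinations of the forms $\Phi$, and conversely. The same then holds for the
dual frames $\tilde\Psi$ and $\Psi$. Since $\cO(V)\subset I_0$, the series
$\tilde\Phi(z)\delta_n$ and $\tilde\Psi(z)\delta_n$ have no negative powers of
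$z$. Neither has $\tilde A(z)\delta_n=\dd(\tilde\Psi(z)\delta_n)$. Proposition
\ref{univ} now gives a unique $\cV$-module map
$\rho:\cF_\beta(V)\to\cF_\alpha(V)$ that fixes all $\delta_n$. Exchanging the
charts gives its inverse.

To see that $\rho$ respects all products, put
$${\cal Y}(a,z)b=\rho(Y(a,z)b)-Y(\rho a,z)\rho b.$$
This is an intertwining operator of $\cV$-modules. It satisfies
${\cal Y}(\partial a,z)=\partial_z{\cal Y}(a,z)$, because $\partial=L_{(0)}$ on
both sides and $L\in\cV$. The series $E(z)={\cal Y}(\delta_n,z)\delta_{n'}$
contains only positive powers of $z$, since
$Y(\delta_n,z)\delta_{n'}=\delta_{n+n'}+O(z)$ in either algebra. We have
$\partial\delta_n=n\cdot\tilde A[-1]\delta_n$, and $\tilde A[k]\delta_{n'}=0$ for
$k\geq0$. Hence
$$\partial_zE(z)=\sum_{k\geq1}n\cdot\tilde A[-k]\,z^{k-1}E(z).$$
Comparing the lowest terms, we find that $E=0$.

Finally, an intertwining operator that vanishes on generators is zero. Indeed,
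let ${\cal Y}(a,z)b=0$ and $v\in\cV$. By locality a power of $z-w$ kills
${\cal Y}(a,z)v(w)b$. This series lies in $\cF_\alpha(V)((z))((w))$, so it
vanishes. Thus ${\cal Y}(\delta_n,z)=0$ for all $n$. The formula for the field
of $v_{(k)}a$ then shows that ${\cal Y}=0$. \qed

By uniqueness these isomorphisms satisfy the cocycle condition.

\begin{dfn}{\rm
For a toroidal variety $X$, let $\cF_X$ be the sheaf of vertex algebras glued
from the $\cF_\alpha$. We place the sector $n$ in degree $q(n)$. A {\it
coefficient function} $g$ assigns numbers $g_n$ to the points with $q(n)=1$ of
all the cones $C_y^*$, so that each point has a chart in which they come from a
single function on $C^*$. It gives the differential
$$D_g=\sum_{q(n)=1}g_nD_n$$
on $\cF_X$. This is well defined because $G$ and $\sum g_n\delta_n$ are global
sections.
}\end{dfn}

The products on $\cF_X$ are maps of complexes. They induce cup products on the
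hypercohomology $\HH^*(X,\cF_X)$, as in \cite[Propositions 3.7 and 7.6]{B}.

\begin{prop}\label{resol}{\rm
If $g_n\neq0$ for the generators of all rays, then over the smooth locus of $X$
the complex $\cF_X$ is a resolution of $\ch_X$.
}\end{prop}

\pf Near a smooth point $C^*$ is generated by a part of a basis. By
\cite[Theorem 6.6]{B}, tensored with the algebra of a torus,
$\Fock_{M\oplus C^*}$ is a resolution of $\ch(\Aff_C)$. Apply Lemma
\ref{change} to the zero modes of the coordinates. \qed

\section{Vertex algebras of transversal intersections}
The calculation of this section is local. It extends \cite[Theorem 5.6]{B} to
toroidal varieties, and at the same time takes care of the passage to the whole
lattice.

Let $Y$ be a toroidal variety with a coefficient function $g$. Let $X$ be the
zero scheme of regular functions $F_1,\dots,F_r$ on $Y$. We assume that $X$ is
{\it transversal}. This means that at each $y\in X$ the differentials of the
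$F_i$ are independent on the stratum through $y$, the strata being the
preimages of orbits under charts.

Take a chart $V\to\Aff_{C'}\times(\CC^*)^l$ whose first component sends $y$ to a
fixed point. That component is smooth, and its fiber through $y$ is the
stratum. So we may replace suitable $r$ of the $l$ torus coordinates by
$t_i=1+F_i$. After shrinking $V$ we get a chart
$$V\to\Aff_C\times(\CC^*)^r$$
with last coordinates $t_1,\dots,t_r$, which we call {\it adapted}. The maps
$V\cap X\to\Aff_C$ make $X$ a toroidal variety with $X^\circ=X\cap Y^\circ$. Its
cones $C^*_y$ are those of $Y$, so it inherits $g$.

Let $\cL=\Fock_{\ZZ^r\oplus\ZZ^r}$. We denote the basic monomials of the first
lattice by $p_1,\dots,p_r$ and the dual basis of the second by $e_1,\dots,e_r$.
Everything below holds equally, with the same proofs, for the subalgebra
$\cL^+=\Fock_{\ZZ^r\oplus\ZZ_{\geq0}^r}$. Fix non-zero numbers $c_i$ and put
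$$\cC=\cF_Y\otimes\cL,\qquad W=\sum_ip_iF_i,\qquad
D'=(\dd W)_{(0)}+\sum_ic_iD_{e_i}.$$
Since $D_g$ and $D_{e_i}$ kill $\dd W$, the operators $D'$ and $D_g$ are
anticommuting differentials. Let $s$ be the grading of $\cL$ by the sum of all
$2r$ lattice coordinates. Then $D'$ and $D_g$ have $(s,q)$-degrees $(1,0)$ and
$(0,1)$. The total complex is formed with direct sums. It is infinite along the
diagonals, so convergence of spectral sequences cannot be taken for granted.

\begin{lem}\label{point}{\rm
Let $\cK=\ch(\CC^*)\otimes\Fock_{\ZZ\oplus\ZZ}$, with the differential $D'$ given
by $W=p(t-1)$. Its cohomology is spanned by the vacuum, and $t[0]$ acts on it as
$1$. The same holds for $\cK^+=\ch(\CC^*)\otimes\Fock_{\ZZ\oplus\ZZ_{\geq0}}$.
Both are direct sums of two-term complexes of modules over $\CC[t[0]^{\pm1}]$.
}\end{lem}

\pf The derivation $(\dd W)_{(0)}$ sends $p^{-1}\iota(\partial/\partial t)$ to
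the vacuum, so it is exact on every sector. The complex $\cK/\cK^+$ is a union
of subcomplexes with finitely many sectors each. Therefore it is acyclic.

By \cite[Theorem 6.5]{B}, $\cK^+$ with the differential $D_e$ is a resolution of
$\ch(\CC^*\times\CC)$. In the quotient by this subalgebra, the component of a
$D'$-cocycle in its highest sector is $D_e$-exact, so it can be removed by
subtracting a coboundary. After finitely many steps nothing is left. So we need
only find the cohomology of $(\dd W)_{(0)}$ on $\ch(\CC^*\times\CC)$.

Put $F=t-1$ and consider $\ch(\CC^2)$ in the coordinates $F,p$. It is the free
supercommutative algebra on the creation modes of the fields
$b,\varphi,\psi,a$ of \cite{MSV}. Up to signs, $(\dd W)_{(0)}$ is the derivation
$$\psi_p[-k-1]\mapsto b^F[-k],\qquad a_p[-k-1]\mapsto\varphi^F[-k]\qquad(k\geq0),$$
together with the same formulas with $p$ and $F$ exchanged. All generators are
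paired, so the cohomology is $\CC$, and $b^F[0]$ acts on it by zero. Inverting
$t[0]=1+b^F[0]$ does not change it.

Finally, the terms of $\cK$ and $\cK^+$ are free over the principal ideal domain
$\CC[t[0]^{\pm1}]$. So the modules of coboundaries are free, and the modules of
cocycles split off. \qed

Let $\tau\cC\subset\cC$ be the sum of the part with $s<0$ and the kernel of $D'$
on the part with $s=0$. Let $\overline\cC$ be the cohomology sheaf of $D'$ at
$s=0$. We have homomorphisms of sheaves of differential vertex algebras
\begin{equation}\label{zigzag}
(\cC,D'+D_g)\longleftarrow(\tau\cC,D'+D_g)\longrightarrow(\overline\cC,D_g).
\end{equation}
Note that $\cC(V)$ contains $\ch(V^\circ\times\CC^r)$, where $p_i$ are the
coordinates on $\CC^r$. We identify $X\cap V^\circ$ with the critical locus
$\{F=p=0\}$ of $W$ there.

\begin{theo}\label{local}{\rm
(a) Both maps in (\ref{zigzag}) are quasi-isomorphisms.

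(b) There is a unique isomorphism of sheaves of vertex algebras
$\kappa:\overline\cC\to\cF_X$ that commutes with $\dd$ and satisfies
$$\kappa(h)=h|_X,\qquad\kappa(\iota(v))=\iota(v|_X),\qquad
\kappa(\delta_n)=\delta_n$$
for all functions $h$ on $V^\circ$ and all vector fields $v$ on
$V^\circ\times\CC^r$ with $vW=0$. It commutes with $D_g$.

(c) The map $\kappa$ sends $G-\sum_i\partial(e_i\cdot\Psi)$ to $G$. If $\Omega$
is a volume form on $Y^\circ$ and $\Omega_X$ is the residue of
$\Omega/F_1\cdots F_r$, then it sends
$Q_{\Omega\wedge\dd p_1\wedge\dots\wedge\dd p_r}$ to $Q_{\Omega_X}$.
}\end{theo}

\pf Suppose first that some $F_i$ is invertible on $V$. The element
$\eta=F_i^{-1}\iota(\partial/\partial p_i)$ has $s=-1$, it is killed by $D_g$,
and $D'\eta$ is the vacuum. So $\eta_{(-1)}$ contracts $\cC(V)$ and $\tau\cC(V)$,
and $\overline\cC$ vanishes on $V$. It remains to work near the points of $X$,
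where adapted charts form a basis of the topology.

By Theorem \ref{glue} we may calculate $\cF_Y$ in an adapted chart. We get
\begin{equation}\label{product}
\cC(V)=\cO(V)\otimes_{R[t_1^{\pm1},\dots,t_r^{\pm1}]}
\bigl(\Fock_{M\oplus C^*}\otimes\cK^{\otimes r}\bigr),
\end{equation}
where $D_g$ comes from $\Fock_{M\oplus C^*}$ and $D'$ comes from
$\cK^{\otimes r}$. By Lemma \ref{change} we may let $t_i$ act by $t_i[0]$, while
$R$ still acts by (\ref{star}). Then $D'$ is $\cO(V)$-linear. By Lemma
\ref{point} and flatness, its cohomology lies at $s=0$ and equals
\begin{equation}\label{answer}
\cO(V\cap X)\otimes_R\Fock_{M\oplus C^*}=\cF_X(V\cap X).
\end{equation}
The last claim of Lemma \ref{point} splits (\ref{product}) into a direct sum of
double complexes, in each of which $s$ takes at most $r+1$ values. The maps
(\ref{zigzag}) respect this splitting and induce isomorphisms on
$D'$-cohomology. Each summand has finite diagonals, so (a) follows.

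Define $\kappa$ on $V$ by (\ref{answer}). The products, $\dd$ and $D_g$ induce
differential maps on this cohomology. They agree with those of $\cF_X$ on
$\Fock_{M\oplus C^*}$, so they agree everywhere by the uniqueness of extensions.
The two module structures coincide on states without $A$-oscillators. Hence
$\kappa$ has the required values on $h$, on $\delta_n$, and on $\iota(\theta)$
for the invariant vector fields $\theta$ of $\Aff_C$.

Any $v$ with $vW=0$ has the form $\sum h_k\theta_k+v'$, where $v'$ is a
combination of the $\partial/\partial t_i$ and $\partial/\partial p_i$ with
$v'W=0$. The corresponding derivatives of $W$ are $p_i$ and $F_i$, which form a
regular sequence. So $v'$ is the contraction of a bivector with $\dd W$. On
polyvector fields $D'$ acts as this contraction. Therefore $\iota(v')$ is a
coboundary, and $v'|_X=0$. The functions $p_i$ and $F_i$ are coboundaries too,
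so $\kappa(\iota(v))=\iota(v|_X)$. By Proposition \ref{univ}, $\cF_X(V\cap X)$
is generated by functions, contractions, their images under $\dd$, and the
$\delta_n$. Thus the conditions in (b) determine $\kappa^{-1}$, and the local
isomorphisms glue.

For (c), the element $G-\partial(e\cdot\Psi)$ of $\cK$ is a cocycle, because
$(\dd W)_{(0)}$ sends $G$ to $\partial W$ and $e\cdot\Psi$ to $W$. The element
$Q_{\dd\log t\wedge\dd p}$ is a cocycle as well, since it lies in
$\ch(\CC^*\times\CC)$ and has non-singular OPE with $\dd W$. Both are odd, so
they are coboundaries by Lemma \ref{point}. The element $G$ of (\ref{product})
is the sum of those of the factors, which proves the first claim. Now write
$\Omega=u\,\Omega_0\wedge\dd\log t_1\wedge\dots\wedge\dd\log t_r$, where
$\Omega_0$ is an invariant form on the torus of $\Aff_C$. By (\ref{qrule}), the
second element in (c) equals $Q_{\Omega_0}-\partial(\dd u/u)$ up to a
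coboundary. Its image is $Q_{\Omega_X}$, because
$\Omega_X=\pm u|_X\,\Omega_0$. \qed

\section{Complete intersections in Gorenstein toric varieties}
Let $M_1$ and $N_1$ be dual lattices. Let $\Sigma$ be a complete fan in $N_1$
whose toric variety $\PP$ is Gorenstein. The functions $q$ of its cones form a
piecewise linear function on $N_1$. Let $\phi_1,\dots,\phi_r:N_1\to\ZZ$ be
functions that are linear on each cone. Each $\phi_i$ defines a line bundle on
$\PP$, whose sections have a basis indexed by
$$\Delta_i=\{m\in M_1:\ m\cdot n+\phi_i(n)\geq0\text{ for all }n\in N_1\}.$$
Put $M=M_1\oplus\ZZ^r$ and $N=N_1\oplus\ZZ^r$, and denote the dual bases of the
new summands by $e^i$ and $e_i$. Put $\hat n=n+\sum_i\phi_i(n)e_i$ and
$$\Delta=\bigcup_i(\Delta_i+e^i),\qquad
\Delta^*=\{e_1,\dots,e_r\}\cup\{\hat n:\ q(n)=1\},$$
$${\rm deg}=\sum_ie^i,\qquad{\rm deg}^*=\sum_ie_i.$$
A function $f:\Delta\to\CC$ gives a section of each line bundle, and we let
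$X\subset\PP$ be their common zero scheme. The {\it Calabi-Yau case} is
$\sum_i\phi_i=q$. For $r=1$ and convex $\phi_1=q$ this is the setting of
\cite[Sections 7, 8 and 10]{B}.

As in \cite{B}, $\Fock^\Sigma_{M\oplus N}$ is $\Fock_{M\oplus N}$ with the
product of two sectors replaced by zero unless their projections to $N_1$ lie in
a common cone of $\Sigma$. For $g:\Delta^*\to\CC$ it has the differential
$$D_{f,g}=\oint\Bigl(\sum_{m\in\Delta}f_m(m\cdot\Phi)(z)\,\ee^{\int m\cdot B(z)}
+\sum_{n\in\Delta^*}g_n(n\cdot\Psi)(z)\,\ee^{\int n\cdot A(z)}\Bigr)dz.$$
Following \cite[Proposition 7.15]{B}, we consider the elements
\begin{equation}\label{top}
\begin{aligned}
G_X&=B\cdot\Psi-{\rm deg}^*\cdot\partial\Psi,&\qquad L_X&=\dd G_X,\\
Q_X&=A\cdot\Phi-{\rm deg}\cdot\partial\Phi,&J_X&=(Q_X)_{(1)}G_X.
\end{aligned}
\end{equation}
The first two are always cocycles. The other two are cocycles in the Calabi-Yau
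case, since $D_nQ_X=(1-{\rm deg}\cdot n)\,\partial\delta_n$.

Transversality of $X$ now means that its intersection with each orbit is empty
or smooth of codimension $r$. By Bertini's theorem this holds for general $f$
when the line bundles are nef. A transversal $X$ is a toroidal variety, and the
numbers $g_{\hat n}$ form a coefficient function on it.

\begin{theo}\label{main}{\rm
Let $X$ be transversal, and let $g$ be any function with $g_{e_i}\neq0$ for all
$i$. Then there is an isomorphism of conformal vertex algebras
$$H(\Fock^\Sigma_{M\oplus N},D_{f,g})\cong\HH^*(X,\cF_X).$$
In the Calabi-Yau case it sends the elements (\ref{top}) to the topological
structure defined by the residue volume form of $X$.
}\end{theo}

\pf For $C^*\in\Sigma$, formula (\ref{star}) makes
$\Fock_{M\oplus(C^*\oplus\ZZ^r)}$ a module over $\CC[C]$, where $C\subset M_1$.
These modules form a quasi-coherent sheaf $\cC$ on $\PP$. Choose $m_i\in M_1$
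with $\phi_i=-m_i$ on $C^*$, and put $p_i=x^{m_i+e^i}$. The splitting
$M=M_1\oplus\bigoplus_i\ZZ(m_i+e^i)$ and the dual splitting of $N$ give
$$\Fock_{M\oplus(C^*\oplus\ZZ^r)}=\Fock_{M_1\oplus C^*}\otimes\cL.$$
Here $\delta_{\hat n}$ becomes $\delta_n$, and $\sum f_mx^m$ becomes
$W=\sum p_iF_i$, where $F_i\in\CC[C]$ are the local equations of $X$. So $\cC$
is a sheaf of differential vertex algebras. Its restriction to $\Aff_C$ is the
sheaf of Section 4, with $c_i=g_{e_i}$.

The grading $s$ does not depend on the cone, since its value on
$|m,\hat n+\sum k_ie_i\rangle$ is $m\cdot{\rm deg}^*+\sum k_i$. Hence
(\ref{zigzag}) is defined on all of $\PP$. Another choice of the $m_i$
multiplies the $p_i$ by monomials of $M_1$. This does not affect $W$, the
subalgebra $\ch(V^\circ\times\CC^r)$ or the sections $\delta_{\hat n}$. By the
uniqueness in Theorem \ref{local}(b), the isomorphisms $\kappa$ agree on
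overlaps. Cup products are functorial, so we obtain a multiplicative isomorphism
$$\HH^*(\PP,\cC)\cong\HH^*(X,\cF_X).$$

Consider a single sector of $\cC$, and the smallest cone of $\Sigma$ that
contains its projection to $N_1$. By (\ref{star}), the sector is the direct
image of a quasi-coherent sheaf on the orbit of that cone. The orbit is affine,
so the sector has no higher cohomology, and its global sections are the
corresponding sector of $\Fock_{M\oplus N}$. The space $\PP$ is Noetherian of
finite dimension. So cohomology commutes with direct sums, and a complex of
acyclic sheaves computes hypercohomology even if it is unbounded. Thus
$\HH^*(\PP,\cC)$ is the cohomology of $\Gamma(\PP,\cC)$.

If two sectors lie over a common cone, their product can be calculated on the
chart of that cone, and it is the usual one. Otherwise one of them vanishes on
each chart, and the product is zero. So
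$\Gamma(\PP,\cC)=\Fock^\Sigma_{M\oplus N}$, with the differential $D_{f,g}$.

The claims about (\ref{top}) follow from Theorem \ref{local}(c). Indeed, $Q_X$
corresponds to the product of $x^{\rm deg}$ with an invariant volume form. This
has the shape $\Omega\wedge\dd p_1\wedge\dots\wedge\dd p_r$, and in the
Calabi-Yau case $\Omega$ generates the canonical sheaf of $\Aff_C$. \qed

When $X$ is smooth, its position relative to the orbits plays no role.

\begin{theo}\label{smooth}{\rm
Let $X$ be smooth of codimension $r$, not necessarily transversal. Assume that
$g$ is non-zero at all $e_i$ and at $\hat n$ for the generators $n$ of the rays
of $\Sigma$. Then
$$H(\Fock^\Sigma_{M\oplus N},D_{f,g})\cong H^*(X,\ch_X)$$
as conformal vertex algebras, and as topological vertex algebras in the
Calabi-Yau case.
}\end{theo}

\pf The identification of the left side with $\HH^*(\PP,\cC)$ did not use
transversality. Since $X$ is smooth and is cut out by $r$ equations, the tangent
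space of $\PP$ at a point of $X$ has dimension at most $\dim X+r$. So $X$ lies in
the smooth locus of $\PP$.

Let $\cC'$ be the kernel of $D_g$ on the part of $\cC$ with $q=0$. Outside $X$,
the element $\eta$ from the proof of Theorem \ref{local} contracts $\cC$, $\cC'$
and $\tau\cC'$. Over a smooth toric chart we have $\cC'=\ch_\PP\otimes\cL$, and
$D_g$ is exact on $\cC/\cC'$, by Proposition \ref{resol}. Removing the component
of highest $q$ of a cocycle, as in Lemma \ref{point}, shows that $\cC/\cC'$ is
acyclic. So $\cC'\to\cC$ is a quasi-isomorphism.

A smooth chart $Y$ is also a toroidal variety with $Y^\circ=Y$. For this
structure $\cF_Y=\ch_Y$, and $X$ is transversal. So Theorem \ref{local} applies
to $\cC'$. The resulting isomorphisms glue as before, because the $p_i$ change
by invertible functions on overlaps. \qed

\begin{rem}{\rm
Suppose that the $\phi_i$ come from a nef-partition and that $\PP$ is
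projective. Then $\Delta$ and $\Delta^*$ are the sets of degree one points of
the dual reflexive Gorenstein cones of \cite{BB}, and $\Fock^\Sigma_{M\oplus N}$
is a degeneration of $\Fock_{M\oplus N}$ in the sense of \cite[Section 8]{B}. So
Theorem \ref{smooth} proves \cite[Conjecture 10.5]{B} for Calabi-Yau manifolds,
and Theorem \ref{main} extends it to singular $X$. A maximal triangulation gives
a toric variety that is smooth in codimension three \cite{Bat}. For such a fan
Theorem \ref{smooth} applies to every transversal $X$ of dimension at most
three.
}\end{rem}

\section{Comparison with the sheaf $\msv(X)$}
In this section $X\subset\PP$ is transversal of dimension $d$. Except in
Proposition \ref{orbifold}, we assume as in \cite{B} that $g$ is generic, that
is, outside a countable union of proper closed subsets.

For $r=1$ the sheaf $\msv(X)$ is given by \cite[Definition 10.1]{B}. In our
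notations, its sections over $\Aff_C$ are the cohomology of
$\Fock_{M_1\oplus C^*}\otimes\cL^+$. Its sections over $\{h\neq0\}$ are obtained
from them by inverting $h[0]$. The operator $h[0]$ commutes with the
differential and with $h*$, and differs from $h*$ by a locally nilpotent
operator. So these sections are the cohomology of $\cF_\PP\otimes\cL^+$ over
$\{h\neq0\}$. Theorem \ref{local} for $\cL^+$ now gives an isomorphism of sheaves
of vertex algebras
$$\msv(X)=\bigoplus_q\cH^q(\cF_X).$$
We take this as the definition for all $r$. By Theorem \ref{main} there is a
spectral sequence
\begin{equation}\label{ss}
E_2=H^*(X,\msv(X))\ \Longrightarrow\ H(\Fock^\Sigma_{M\oplus N},D_{f,g}).
\end{equation}
We will compare its two ends in conformal weight zero, where they are rings
under the product $a_{(-1)}b$.

Consider a chart $V\to\Aff_C$ of $X$, and denote its lattices of rank $d$ again
by $M$ and $N$. Let $R_0$ be the quotient of $\CC[C\oplus C^*]$ by the monomials
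$x^m\delta_n$ with $m\cdot n>0$. By (\ref{ope}), the weight zero part of
$\Fock_{C\oplus C^*}$ is the algebra $S=R_0\otimes\Lambda^*M_\CC$, where the
exterior algebra is generated by $\Phi$. For a basis $m_i$ of $M$ we have
$$D_g(m_i\cdot\Phi)=\zeta_i,\qquad
\zeta_i=\sum_{q(n)=1}g_n(m_i\cdot n)\,\delta_n.$$
So $S$ is the Koszul complex of $\zeta_1,\dots,\zeta_d$ over $R_0$, as in
\cite[Proposition 9.22]{B}. Its product and its differential are $R$-linear. It
is the sum of bounded complexes $S_j$ of finitely generated $R$-modules, where
$j$ is $q$ plus the exterior degree. In particular $S_0=R$.

The algebra $\cO(V)\otimes_RS$ is generated by regular functions, logarithmic
one-forms and the $\delta_n$. It is therefore independent of the chart, and we
get a subsheaf $\cS=\bigoplus_j\cS_j$ of $\cF_X$. Proposition 9.8 of \cite{B}
states that for generic $g$ the weight zero cohomology of $\Fock_{m\oplus C^*}$
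vanishes unless $m\in C$. By Lemma \ref{change}, the inclusion of $\cS$ into the
weight zero part of $\cF_X$ is thus a quasi-isomorphism.

\begin{lem}\label{dual}{\rm
The complex $\cS_j$ is acyclic for $j>d$, and $\cS_d$ is a resolution of the
canonical sheaf $\omega_X$. The ring $\HH^*(X,\cS)$ has a linear functional
$\lambda$ such that the pairing $\lambda(ab)$ is non-degenerate.
}\end{lem}

\pf We first work over $\Aff_C$. It is an open subset of the variety obtained by
adding to $C^*$ a basis of a complementary lattice, so we may assume that
$\dim C^*=d$.

The ring $R_0$ is the toric face ring of the fan formed by the products of
mutually orthogonal faces of $C$ and $C^*$. Choose a Euclidean structure. Every
vector of $\RR^d$ is uniquely a difference $m-n$ of orthogonal real points of
$C$ and $C^*$, where $m$ is its nearest point in $C$. So the support of the fan
is homeomorphic to $\RR^d$ by a homogeneous map, and its cross-section is a
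sphere. For toric face rings with normal monoids, being Gorenstein$^*$ depends
only on the topology of the cross-section \cite[Corollary 6.8]{OY}. It holds for
the boundary of a simplex. Hence $R_0$ is Gorenstein of dimension $d$.

For generic $g$ the $\zeta_i$ are a system of parameters of $\CC[C^*]$, see
\cite{Bstring}. So $R_0$ is finite over the polynomial ring
$R[\zeta]=R[\zeta_1,\dots,\zeta_d]$, which is Gorenstein too. It follows that
${\rm RHom}_{R[\zeta]}(R_0,R[\zeta])$ is a shift of an invertible $R_0$-module.
This module is free on a homogeneous generator, because both rings are bigraded,
by $q$ and by a positive grading of $C$, with $\CC$ in degree zero. Now take the
derived tensor product with the perfect module $R=R[\zeta]/(\zeta)$. We find that
$${\rm RHom}_R(S,R)\cong S$$
in the derived category of differential graded $S$-modules, up to shifts of the
gradings. In other words, there is a morphism $\sigma$ from some $S_{j_0}$ to a
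shift of $R$ such that $\sigma(ab)$ identifies each $S_j$ with the derived dual
of $S_{j_0-j}$.

Over the torus $S$ is an exterior algebra with zero differential, placed at
$q=0$. So $j_0=d$ and there is no shift in $q$. Since $S_0=R$, the morphism
$\sigma$ is an isomorphism. Thus $S_j$ is acyclic for $j>d$, the complex $S_d$
resolves a line bundle, and multiplication gives isomorphisms
$S_j\cong{\rm RHom}_R(S_{d-j},S_d)$.

These three statements are preserved by \'etale base change, so they hold on
$X$. By Proposition \ref{resol}, the line bundle $\cH^0(\cS_d)$ is $\Omega^d$ on
the smooth locus. As $X$ is normal, it is $\omega_X$. By Serre duality the trace
on $H^d(X,\omega_X)$, extended by zero, is the required $\lambda$. \qed

\begin{theo}\label{sharp}{\rm
Let $X$ be transversal and $g$ generic. The conformal vertex algebras
$H^*(X,\msv(X))$ and $H(\Fock^\Sigma_{M\oplus N},D_{f,g})$ are isomorphic if and
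only if $X$ is smooth.
}\end{theo}

\pf If $X$ is smooth, use Proposition \ref{resol} and Theorem \ref{main}.
Conversely, suppose that the algebras are isomorphic and that $y$ is a singular
point of $X$. By Theorem \ref{main} and Lemma \ref{dual}, the weight zero part of
$H^*(X,\msv(X))$ has a functional $\lambda$ with $\lambda(ab)$ non-degenerate. So
has its direct factor
$$E=\bigoplus_{p,q,j}H^p(X',\cH^q(\cS_j)),$$
where $X'$ is the connected component of $y$. The ring $E$ has finite dimension.
It is graded by $p+j$, with $\CC$ in degree zero. Let $E'$ be its part with
$q>0$ and let $E''$ be its part with $p=d$. Both are graded ideals.

For $q>0$ the sheaves $\cH^q(\cS)$ are supported on the singular locus, which has
dimension less than $d$. Hence $E'\cap E''=0$. The ideal $E''$ is non-zero, since
it contains $H^d(X',\omega_{X'})$.

We claim that $E'\neq0$. Take a chart that sends $y$ to the closed orbit.
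Evaluation at $y$ gives a map from the stalk $\cS_y$ onto $\CC[C^*]/(\zeta)$ that
kills coboundaries. The $\zeta_i$ span a space of dimension at most $\dim C^*$.
If this quotient were $\CC$, then $\CC[C^*]$ would be a polynomial ring, $C^*$
would be generated by a part of a basis, and $y$ would be smooth. So some
$\delta_n$ with $n\neq0$ is not a coboundary in $\cS_y$. But $C^*$ is a cone of
$\Sigma$, and $\delta_n$ is a global cocycle on $X$, equal to zero in the charts
whose cones do not contain $n$. It gives a non-zero element of $E'$.

Take non-zero elements of top degree in $E'$ and in $E''$. They are linearly
independent, and both are killed by all elements of positive degree. Some
non-zero combination $b$ of them has $\lambda(b)=0$. Then $\lambda(ab)=0$ for
every $a\in E$, which is a contradiction. \qed

One may still ask whether the two sides agree as graded vector spaces. This
amounts to the degeneration of (\ref{ss}), which is also left open in
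\cite[Section 10]{B}. It holds for orbifolds in the sense of \cite{B}, and it
fails in general.

\begin{prop}\label{orbifold}{\rm
Suppose that $\Sigma$ is simplicial, that all $g_{e_i}\neq0$, and that
$g_{\hat n}\neq0$ exactly for the generators $n$ of the rays. Then (\ref{ss})
degenerates at $E_2$.
}\end{prop}

\pf Write $n\in N_1$ as a combination of the generators of a cone that contains
it. Let $b(n)$ be obtained by replacing the coefficients with their fractional
parts. The differential $D_g$ preserves $b(n)$, so $\cF_X$ is a direct sum of
complexes indexed by $b$. By \cite[Proposition 9.3]{B}, the cohomology of
$\Fock_{M\oplus C^*}$ lies in the sectors with $n=b(n)$. By Lemma \ref{change},
the summand with index $b$ has a single cohomology sheaf, in degree $q(b)$. \qed

\begin{prop}{\rm
Let $\PP$ be the toric Fano fourfold $z_0z_1=z_2z_3$ in $\PP^5$, and let $X$ be
its intersection with a general quartic. Then the weight zero part of
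$H^*(X,\msv(X))$ has larger dimension than that of the BRST cohomology.
}\end{prop}

\pf The threefold $X$ is anticanonical. It meets the singular line of $\PP$ in
four nodes, whose cone is the cone over a unit square. The only points with
$q(n)=1$ are the generators of the six rays. Hence $\cS_1$ is the complex
$$\Omega^1_X(\log)\to\bigoplus_{i=1}^6\cO_{X_i},$$
where $\Omega^1_X(\log)$ is the sheaf of logarithmic one-forms and the $X_i$ are
the intersections of $X$ with the toric divisors. They are reduced and
connected. There is an exact sequence
$$0\to\cO_X(-4)\to M_1\otimes\cO_X\to\Omega^1_X(\log)\to0.$$
Since $X$ is a complete intersection in $\PP^5$, the sheaves $\cO_X(k)$ have no
$H^1$ or $H^2$. So $H^0(\Omega^1_X(\log))=M_1\otimes\CC$ and
$H^1(\Omega^1_X(\log))=0$. The map $M_1\otimes\CC\to\CC^6$ is injective, and
therefore $\dim\HH^1(X,\cS_1)=2$.

The sheaf $\cH^1(\cS_1)$ is supported at the nodes. Its fiber at each node is the
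degree one part of $\CC[C^*]/(\zeta)$, which has dimension $4-3=1$. So
$\dim H^0(X,\cH^1(\cS_1))\geq4$, and (\ref{ss}) has a non-zero differential in
weight zero. Both ends have finite dimension in that weight, which proves the
claim. \qed

\section{Open questions and concluding remarks}
We end with some questions that our arguments do not answer.

\smallskip
\noindent$\bullet$
The complex $\cF_X$ is constructed from $X$, the open subset $X^\circ$ and $g$.
Over the smooth locus its quasi-isomorphism class does not depend on $X^\circ$,
for generic $g$. We do not know whether this is true at singular points. A
positive answer would help to construct it on varieties with toroidal
singularities and no global boundary, as envisaged in
\cite[Conjecture 9.28]{B}.

\smallskip
\noindent$\bullet$
Theorem \ref{sharp} decides when the two ends of (\ref{ss}) are isomorphic as
conformal vertex algebras. We have no similar criterion for the degeneration of
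(\ref{ss}). The first case to consider is a simplicial fan with non-zero
coefficients at points that do not generate rays.

\smallskip
\noindent$\bullet$
Theorem \ref{main} needs no genericity of $g$, whereas Theorem \ref{sharp} relies
on \cite[Proposition 9.8]{B} and on the $\zeta_i$ being parameters. It would be
interesting to describe the cohomology of $\cF_X$ where the latter condition
fails.

\end{document}
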